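\documentclass[11pt,leqno,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ch}{\mathcal H}
\newcommand{\ca}{\mathcal A}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\crr}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Hausdorff content $A_p$ weights: sharp maximal inequalities and the two-weight problem
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B25; Secondary 28A12, 28A25.\endgraf
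{\it Key words and phrases.} Hausdorff content, Choquet integral, Buckley's theorem, Sawyer's testing condition, reverse H\"older inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\ch^\delta_\infty$ be the Hausdorff content of dimension $\delta\in(0,n]$ on $\rn$ and let $M$ be its maximal operator. Huang, Zhang and Zhuo proved that, for $p\in(1,\infty)$,
\[
\int_\rn (Mf)^p w\,d\ch^\delta_\infty\le C_w\int_\rn|f|^pw\,d\ch^\delta_\infty
\]
holds exactly for the weights of a class $\ca_{p,\delta}$, with $C_w\lesssim[w]_{\ca_{p,\delta}}^{4p'+2/p}$. We prove it with Buckley's exponent $p'$, which we show to be optimal for every $\delta$. Our bound for the operator norm also has the optimal order in $p$ and does not depend on $n$. For the weak type $(p,p)$, $p\in[1,\infty)$, we lower the known exponent $3+1/p$ to the optimal value $1$.

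These results come from a solution of the two-weight problem. For $M$ and its fractional versions, we show that the strong type $(p,q)$ is equivalent to Sawyer's testing condition when $1<p\le q$, and the weak type to Muckenhoupt's condition when $1\le p\le q$. For $0<q<p$ we obtain characterizations by finite families of cubes. We also prove the sharp reverse H\"older inequality and the Fefferman--Stein inequality. The main tool is a linearization of $Mf$ over finitely many sets on which every Choquet integral is additive up to a constant.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and Main Results}

For $\delta\in(0,n]$, the \emph{Hausdorff content} of a set $E\subset\rn$ is
\[
\ch^\delta_\infty(E):=\inf\Big\{\sum_i l(Q_i)^\delta:\ E\subset\bigcup_iQ_i\Big\}.
\]
The coverings are at most countable, and a cube $Q$ is always a product of intervals $(a_i,a_i+l(Q)]$. As $\delta$ is fixed, we write $\ch:=\ch^\delta_\infty$. The \emph{Choquet integral} of a function $g\ge0$ over $E$, and its average over a cube $Q$, are denoted by
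\[
g(E):=\int_Eg\,d\ch:=\int_0^\infty\ch(\{x\in E:\ g(x)>t\})\,dt,\qquad \av gQ:=\frac{g(Q)}{\ch(Q)}.
\]
No measurability is required. For $u\ge0$ and $p\in(0,\infty)$, put
\[
\|f\|_{L^p_u}:=\Big(\int_\rn|f|^pu\,d\ch\Big)^{1/p},\qquad
\|f\|_{L^{p,\infty}_u}:=\sup_{t>0}t\,u(\{|f|>t\})^{1/p}.
\]
We omit $u$ when $u\equiv1$. The space $L^\infty$ and the words ``almost everywhere'' refer to $\ch$. For $\alpha\in[0,\delta)$, the \emph{Hausdorff content maximal operators} are
\[
M_\alpha f(x):=\sup_{Q\ni x}l(Q)^\alpha\av{|f|}Q,\qquad M:=M_0.
\]

For Lebesgue measure, the weighted theory of the maximal operator is well understood. Muckenhoupt \cite{Muc} characterized the one-weight strong type and the two-weight weak type by the $A_p$ condition. Sawyer \cite{Saw} characterized the two-weight strong type by a testing condition, and Moen \cite{Moen} gave a quantitative form of this result. Buckley \cite{Buc} found the sharp bounds $[w]_{A_p}^{1/(p-1)}$ and $[w]_{A_p}^{1/p}$ for the strong and weak norms. Hyt\"onen and P\'erez \cite{HP} refined the first of these by means of the Fujii--Wilson $A_\infty$ constant.

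For Hausdorff content, the unweighted bounds for $M$ are due to Chen, Ooi and Spector \cite{COS}. The weighted theory was initiated by Huang, Zhang and Zhuo \cite{HZZ}. Following them, we call $w$ a \emph{weight} if $0<w<\infty$ almost everywhere and $w(Q)<\infty$ for every cube $Q$. With $p':=p/(p-1)$, let
\[
[u,v]_{\ca_{p,\delta}}:=\sup_Q\av uQ\av{v^{1-p'}}Q^{p-1}\quad(1<p<\infty),\qquad
[u,v]_{\ca_{1,\delta}}:=\Big\|\frac{Mu}v\Big\|_{L^\infty}.
\]
A weight $w$ belongs to $\ca_{p,\delta}$ if $[w]_{\ca_{p,\delta}}:=[w,w]_{\ca_{p,\delta}}$ is finite. It is proved in \cite[Theorems 1.1 and 1.3, Remark 1.2]{HZZ} that this class characterizes the weighted inequalities for $M$, and that
\begin{equation}\label{old}
\|M\|_{L^p_w\to L^p_w}^p\le C[w]_{\ca_{p,\delta}}^{4p'+\frac2p}\quad(p>1),\qquad
\|M\|_{L^p_w\to L^{p,\infty}_w}^p\le C[w]_{\ca_{p,\delta}}^{3+\frac1p}\quad(p\ge1),
\end{equation}
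with $C=C(n,\delta,p)$. These weights have since been used for extrapolation \cite{Des} and in the study of BMO \cite{HZZ2}. We know of no improvement of \eqref{old} and of no two-weight characterization in this setting. The earlier papers \cite{Tang,STW} treat a different problem, in which the averages are Lebesgue averages and the weight enters the definition of the content.

The exponents in \eqref{old} are more than four and three times the classical ones, respectively. As explained in \cite[Remark 1.2]{HZZ}, the loss comes from the doubling constant of $w$ and from comparing $\int|f|w\,d\ch$ with the Choquet integral of $|f|$ against the capacity $E\mapsto w(E)$. Examples given there show that, for $\delta<n$, this comparison cannot be uniform in $w$. Our first theorem shows that the maximal inequalities themselves suffer no loss. Define
\[
[w]_{\ca_{\infty,\delta}}:=\sup_Q\frac1{w(Q)}\int_QM(w\one_Q)\,d\ch\ \ge1.
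\]
\emph{Throughout, $K$ denotes a constant depending only on $\delta$.} It may change from one occurrence to the next, and it is at most $C^{1+\delta}$ with $C$ absolute.

\begin{thm}\label{t-sharp}
Let $\delta\in(0,n]$.
\begin{enumerate}
\item[{\rm(i)}] If $p\in(1,\infty)$ and $w\in\ca_{p,\delta}$, then
\[
\|M\|_{L^p_w\to L^p_w}\le Kp'\big([w]_{\ca_{p,\delta}}[w^{1-p'}]_{\ca_{\infty,\delta}}\big)^{\frac1p}
\quad\text{and}\quad
\|M\|_{L^p_w\to L^p_w}\le Kp'[w]_{\ca_{p,\delta}}^{\frac1{p-1}}.
\]
\item[{\rm(ii)}] For every $p\in(1,\infty)$ and $A\in[1,\infty)$, there is a weight $w$ with $[w]_{\ca_{p,\delta}}\le A$ and
\[
\|M\|_{L^p_w\to L^p_w}\ge3^{-\delta}p'A^{\frac1{p-1}}.
\]
\item[{\rm(iii)}] If $p\in[1,\infty)$ and $w$ is any weight, then
\[
[w]_{\ca_{p,\delta}}^{1/p}\le\|M\|_{L^p_w\to L^{p,\infty}_w}\le K[w]_{\ca_{p,\delta}}^{1/p}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Thus the optimal exponents in \eqref{old} are $p'$ and $1$. The exponential growth of $K$ in $\delta$ cannot be avoided either. Indeed, $M\one_Q\ge(2/3)^\delta$ on $2Q$, so $\|M\|_{L^{3/2}\to L^{3/2,\infty}}\ge(2^{5/3}/3)^\delta$, and $2^{5/3}>3$.
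\end{rem}

We deduce Theorem \ref{t-sharp} from two results that determine the operator norms for arbitrary pairs of weights. In both, $u:\rn\to[0,\infty]$ and $v:\rn\to(0,\infty)$ are arbitrary functions.

\begin{thm}[Two-weight strong type]\label{t-strong}
Let $\delta\in(0,n]$, $\alpha\in[0,\delta)$, $p\in(1,\infty)$ and $q\in(0,\infty)$. Suppose that $\sigma:=v^{1-p'}$ satisfies $\sigma(Q)<\infty$ for every cube $Q$. Then
\[
\mathfrak S\le\|M_\alpha\|_{L^p_v\to L^q_u}\le Kp'\,\mathfrak S,
\]
where, for $p\le q$,
\begin{equation}\label{S1}
\mathfrak S:=\sup_Q\ \sigma(Q)^{-1/p}\Big(\int_Q[M_\alpha(\sigma\one_Q)]^qu\,d\ch\Big)^{1/q}.
\end{equation}
For $q<p$, $\mathfrak S$ is the best constant such that, for all finite families of cubes $Q_j$ and numbers $c_j>0$,
\begin{equation}\label{S2}
\Big\|\max_jc_j\one_{Q_j}M_\alpha(\sigma\one_{Q_j})\Big\|_{L^q_u}\le\mathfrak S\Big(\sum_jc_j^p\sigma(Q_j)\Big)^{1/p}.
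\end{equation}
\end{thm}

\begin{thm}[Two-weight weak type]\label{t-weak}
Let $\delta\in(0,n]$, $\alpha\in[0,\delta)$, $p\in[1,\infty)$ and $q\in(0,\infty)$. Put $\kappa(Q):=l(Q)^{\alpha-\delta}\|v^{-1/p}\one_Q\|_{L^{p'}}\in(0,\infty]$. Then
\[
\mathfrak A\le\|M_\alpha\|_{L^p_v\to L^{q,\infty}_u}\le K\,\mathfrak A,
\]
where $\mathfrak A:=\sup_Q\kappa(Q)u(Q)^{1/q}$ for $p\le q$. For $q<p$, $\mathfrak A$ is the best constant such that, for all finite families of cubes $Q_j$,
\begin{equation}\label{A2}
u\Big(\bigcup_jQ_j\Big)^{1/q}\le\mathfrak A\Big(\sum_j\kappa(Q_j)^{-p}\Big)^{1/p}.
\end{equation}
\end{thm}

\begin{rem}
The assumption on $\sigma$ in Theorem \ref{t-strong} excludes only a trivial case. If it fails, then $\kappa=\infty$ on all large cubes centered at the origin. By Theorem \ref{t-weak}, even the weak-type inequality then forces $u=0$ almost everywhere. For measures, testing on families of cubes in the range $q<p$ goes back to Verbitsky \cite{Ver}; see also \cite{HHL}.
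\end{rem}

We now describe the method. The classical proofs add up integrals over disjoint sets, and for $\delta<n$ such a sum can be far larger than the integral over the union. In Proposition \ref{p-lin} we construct, from $f$ alone, disjoint sets $E_i$ that carry enough of $f$ to control finitely many given averages and that satisfy
\[
\sum_i\int_{E_i}g\,d\ch\le3^{\delta+1}\int_\rn g\,d\ch\qquad\text{for \emph{every} }g\ge0.
\]
Applying this to $g=|f|^pv$ and to $g=\sigma\one_Q$ turns the problem into one about finite sums. We never integrate against a weighted capacity, and we use no doubling property of the weights. The idea that a packing condition restores additivity comes from Melnikov's covering lemma, as used by Orobitg and Verdera \cite{OV}; see also \cite{BCRS} and the weighted version in \cite{HZZ}. Our selection differs in that it treats all levels of $Mf$ at once and does not involve the weights.

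Our second aim is a sharp form of the reverse H\"older inequality and of the left-openness property, which are proved in \cite{HZZ} without explicit dependence on the weight. For Lebesgue measure, the sharp forms are due to Hyt\"onen, P\'erez and Rela \cite{HP,HPR}.

\begin{thm}[Reverse H\"older inequality]\label{t-rh}
Let $\delta\in(0,n]$ and let $w$ be a weight with $[w]_{\ca_{\infty,\delta}}<\infty$. If $0<\gamma\le(16\cdot90^\delta[w]_{\ca_{\infty,\delta}})^{-1}$, then $\av{w^{1+\gamma}}Q\le2\av wQ^{1+\gamma}$ for every cube $Q$.
\end{thm}

\begin{cor}[Left-openness]\label{c-open}
Let $\delta\in(0,n]$, $p\in(1,\infty)$ and $w\in\ca_{p,\delta}$. Then
\[
[w]_{\ca_{q,\delta}}\le2^{p-1}[w]_{\ca_{p,\delta}}\qquad\text{for}\quad q:=p-\frac{p-1}{K[w]_{\ca_{p,\delta}}^{1/(p-1)}}.
\]
\end{cor}

Section \ref{s2} contains the linearization and the other tools. Theorems \ref{t-sharp}, \ref{t-strong} and \ref{t-weak} are proved in Section \ref{s3}. Theorem \ref{t-rh} and Corollary \ref{c-open} are proved in Section \ref{s4}, where we also check their sharpness. Section \ref{s5} gives the Fefferman--Stein inequality for $M$ and improved bounds for the classical maximal operator.

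We measure distances in the norm $|x|_\infty:=\max_i|x_i|$. The cube with center $x$ and side $r$ is $Q(x,r)$, and $tQ(x,r):=Q(x,tr)$. We use the convention $0\cdot\infty=0$, and an empty maximum is $0$. Changing a function on a set of content zero affects no integral, so we may take weights to be positive and finite everywhere.

\section{Preliminaries and Fundamental Tools}\label{s2}

\subsection{Hausdorff Content and Choquet Integrals}

The content $\ch$ is monotone and countably subadditive, and $\ch(Q)=l(Q)^\delta$ for every cube. To see the last fact, note that $Q\subset\bigcup_iQ_i$ gives $l(Q)^n\le\sum_il(Q_i)^n$, and that $\delta/n\le1$. Subadditivity, applied to level sets, gives
\begin{equation}\label{sup}
\int_\rn\sup_jg_j\,d\ch\le\sum_j\int_\rn g_j\,d\ch
\end{equation}
for countably many $g_j\ge0$. In particular, $E\mapsto g(E)$ is countably subadditive. From $gh\le\max\{g^p,h^{p'}\}$, \eqref{sup} and homogeneity, we get H\"older's inequality
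\begin{equation}\label{holder}
\int_\rn gh\,d\ch\le2\|g\|_{L^p}\|h\|_{L^{p'}},
\end{equation}
which is obvious for $p=1$. Since distribution functions are non-increasing, we also have
\begin{equation}\label{levels}
\sum_{k\in\zz}2^kt\,\ch(\{g>2^kt\})\le2\int_\rn g\,d\ch,\qquad t>0.
\end{equation}

Suppose that two cubes $P$ and $Q$ intersect. Then their centers are at distance less than $[l(P)+l(Q)]/2$. In particular, $P\subset3Q$ if $l(P)\le l(Q)$. Moreover, there is a cube $P'$ with $P\cap Q\subset P'\subset Q$ and $l(P')=\min\{l(P),l(Q)\}$. Consequently,
\begin{equation}\label{local}
M(g\one_Q)(x)=\sup_{x\in P\subset Q}\av gP,\qquad x\in Q.
\end{equation}

The next lemma is a case of the increasing sets lemma of Davies \cite{Dav}. We include the standard compactness proof.

\begin{lem}\label{l-inc}
If $E_k\uparrow E$, then $\ch(E_k)\uparrow\ch(E)$. Hence $0\le g_k\uparrow g$ implies $\int_\rn g_k\,d\ch\uparrow\int_\rn g\,d\ch$.
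\end{lem}

\begin{proof}
Define $\ch^\delta_\eta$ like $\ch$, using only cubes of side at most $\eta$. Then $\ch^\delta:=\lim_{\eta\to0}\ch^\delta_\eta\ge\ch$ is a Borel regular outer measure, so it is continuous along increasing sequences of arbitrary sets.

Let $\lim_k\ch(E_k)<L<\infty$. Cover $E_k$ by cubes $Q(x_{k,i},r_{k,i})$, $i\in\mathbb N$, with $r_{k,i}$ non-increasing in $i$ and $\sum_ir_{k,i}^\delta\le L$. Then $r_{k,i}^\delta\le L/i$. After passing to a subsequence in $k$, for every $i$ we have $r_{k,i}\to r_i$, and either $x_{k,i}\to x_i$ or $|x_{k,i}|_\infty\to\infty$. In the second case put $x_i:=0$. For $\varepsilon>0$, let
\[
P_i:=Q\big(x_i,(r_i^\delta+2^{-i}\varepsilon)^{1/\delta}\big),\qquad F_m:=\big(E_m\cap Q(0,m)\big)\setminus\bigcup_iP_i.
\]
Fix $m$ and $N$. For large $k$, each $Q(x_{k,i},r_{k,i})$ with $i\le N$ lies in $P_i$ or misses $Q(0,m)$, so the cubes with $i>N$ cover $F_m$. Hence $\ch^\delta_\eta(F_m)\le L-\sum_{i\le N}r_i^\delta$ for $\eta=(L/N)^{1/\delta}$. Letting $N\to\infty$ and then $m\to\infty$, we find $\ch^\delta(E\setminus\bigcup_iP_i)\le L-\sum_ir_i^\delta$. Therefore $\ch(E)\le L+\varepsilon$. The second assertion follows by applying the first to level sets.
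\end{proof}

\begin{rem}\label{r-red}
For a finite family $\cq$ of cubes, put
\[
M_{\alpha,\cq}f:=\max_{Q\in\cq}l(Q)^\alpha\av{|f|}Q\one_Q.
\]
Every cube lies in a cube with rational vertices and almost the same side, so such cubes suffice in the definition of $M_\alpha$. Enumerate them, let $\cq_k$ consist of the first $k$, and let $f_k:=\min\{|f|,k\}\one_{Q(0,k)}$. By Lemma \ref{l-inc}, $M_{\alpha,\cq_k}f_k\uparrow M_\alpha f$. By the same lemma, a strong or weak bound for $M_\alpha$ follows once it is proved for $M_{\alpha,\cq}f$, uniformly over finite $\cq$ and bounded $f\ge0$ with bounded support.
\end{rem}

\subsection{Linearization over Almost Additive Sets}

From now on,
\[
\Lambda:=3^{\delta+1},\qquad\Gamma:=4\cdot30^\delta.
\]

\begin{prop}\label{p-lin}
Let $f\ge0$ be bounded with bounded support, and let $\cq$ be a finite family of cubes. There are finitely many disjoint bounded sets $E_i$, with $f(E_i)>0$, such that:
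\begin{enumerate}
\item[{\rm(i)}] $\sum_ig(E_i)\le\Lambda\int_\rn g\,d\ch$ for every $g\ge0$;
\item[{\rm(ii)}] every $Q\in\cq$ lies in a cube $P$, whose side is an integer power of $2$, for which
\[
\av fQ\le\Gamma\,\frac{\mu(P)}{\ch(P)},\qquad\text{where}\quad\mu(P):=\sum_{i:\,E_i\subset P}f(E_i).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may discard the cubes with $\av fQ=0$. For each remaining $Q$, we have $\av f{3^kQ}\to0$ as $k\to\infty$. So we may replace $Q$ by a dilate $3^kQ$, $k\ge0$, with the largest average; assertion (ii) for the dilate implies (ii) for $Q$. After this replacement,
\begin{equation}\label{dbl}
0<f(3Q)\le3^\delta f(Q),\qquad Q\in\cq.
\end{equation}

\emph{Step 1) Selection.} Let $\theta:=15^{-\delta}/2$. Go through $\cq$ in order of non-increasing averages $\av fQ$. If $Q_1,\dots,Q_{i-1}$ have been selected so far, we select the current cube $Q$, and call it $Q_i$, if and only if
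\begin{equation}\label{rule}
\sum_{j<i,\ Q_j\subset P}f(Q_j)\le\theta\av fQ\ch(P)\qquad\text{for every cube }P\supset Q.
\end{equation}
Since $\av f{Q_j}\ge\av f{Q_i}>0$ for $j<i$, it follows that
\begin{equation}\label{pack0}
\sum_{j<i,\ Q_j\subset P}\ch(Q_j)\le\theta\,\ch(P)\qquad\text{for every cube }P\supset Q_i.
\end{equation}
Applying this to the last selected cube contained in $P$, if there is one, we obtain
\begin{equation}\label{pack}
\sum_{Q_j\subset P}\ch(Q_j)\le2\,\ch(P)\qquad\text{for every cube }P.
\end{equation}
Define the disjoint sets
\[
E_i:=Q_i\setminus\bigcup_{j<i}3Q_j.
\]

\emph{Step 2) Proof of {\rm(ii)}.} Suppose that $j<i$ and that $3Q_j$ meets $Q_i$. The centers of $Q_i$ and $Q_j$ are then at distance less than $2\max\{l(Q_i),l(Q_j)\}$. If $l(Q_i)\le l(Q_j)$, then $Q_i\subset5Q_j$, and \eqref{pack0} with $P=5Q_j$ gives $1\le5^\delta\theta$, which is false. Hence $l(Q_j)<l(Q_i)$ and $Q_j\subset5Q_i$. By subadditivity, \eqref{dbl}, and \eqref{rule} with $P=5Q_i$,
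\[
f(Q_i)\le f(E_i)+3^\delta\sum_{j<i,\ Q_j\subset5Q_i}f(Q_j)\le f(E_i)+15^\delta\theta f(Q_i).
\]
Thus $0<f(Q_i)\le2f(E_i)$.

It follows that every $Q\in\cq$ lies in a cube $P'$ with $\theta\av fQ\ch(P')\le2\mu(P')$. Indeed, take $P'=Q$ if $Q$ was selected, and otherwise take a cube for which \eqref{rule} fails. Enlarge $P'$ to a cube $P$ whose side is a power of $2$ smaller than $2l(P')$. Since $2^{\delta+1}/\theta=\Gamma$, this proves (ii).

\emph{Step 3) Proof of {\rm(i)}.} Let $P$ be a cube that meets one of the sets $E_i$, and let $i$ be the largest such index. If $j<i$ and $P$ meets $E_j$, then $P$ meets $Q_j$ but is not contained in $3Q_j$. So $l(P)>l(Q_j)$ and $Q_j\subset3P$. By \eqref{pack},
\[
\sum_j\ch(P\cap E_j)\le\ch(P)+2\,\ch(3P)\le\Lambda\,\ch(P).
\]
Summing over the cubes of a covering of a set $F$, and taking the infimum over coverings, gives $\sum_j\ch(F\cap E_j)\le\Lambda\ch(F)$. Now take $F=\{g>t\}$ and integrate in $t$.
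\end{proof}

Choose one cube $P$ as in (ii) for each $Q\in\cq$ with $\av fQ>0$, and let $\cp$ be the resulting finite family. Then $\mu(P)>0$ for $P\in\cp$. Since $\alpha\ge0$,
\begin{equation}\label{lin}
M_{\alpha,\cq}f\le\Gamma\max_{P\in\cp}l(P)^{\alpha-\delta}\mu(P)\one_P.
\end{equation}

\subsection{Pointwise Domination by Testing Functions}

The next proposition contains the substance of Theorem \ref{t-strong}. Its second step is the usual Marcinkiewicz argument, which the linearization makes available.

\begin{prop}\label{p-dom}
Let $\alpha$, $p$, $v$, $\sigma$ be as in Theorem \ref{t-strong}, and let $f$, $\cq$ be as in Proposition \ref{p-lin}. There are finitely many cubes $S_j$ and numbers $c_j>0$ such that
\[
M_{\alpha,\cq}f\le\max_jc_j\one_{S_j}M_\alpha(\sigma\one_{S_j})
\qquad\text{and}\qquad
\Big(\sum_jc_j^p\sigma(S_j)\Big)^{1/p}\le Kp'\|f\|_{L^p_v}.
\]
\end{prop}

\begin{proof}
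For $k\in\zz$, let
\[
\cp_k:=\big\{P\in\cp:\ 2^k\sigma(3P)<\mu(P)\le2^{k+1}\sigma(3P)\big\}.
\]
These families partition $\cp$. List $\cp_k$ by non-increasing side, and list cubes of equal side by non-increasing $\mu$. Go through the list, keeping a cube if it is disjoint from all those kept before. Call the resulting family $\crr_k$. The pairs $(S_j,c_j)$ will be the pairs $(3R,\,3^\delta\Gamma2^{k+1})$ with $k\in\zz$ and $R\in\crr_k$.

\emph{Step 1) The pointwise bound.} Each $P\in\cp_k$ meets some $R\in\crr_k$ that equals or precedes it. If $l(P)=l(R)$, then $\mu(P)\le\mu(R)$, and we put $S:=3R$. Otherwise $l(P)\le l(R)/2$, so $3P\subset3R$, and we put $S:=3P$. In both cases,
\[
P\subset S\subset3R,\qquad l(S)=3l(P),\qquad\mu(P)\le2^{k+1}\sigma(S).
\]
Therefore $l(P)^{\alpha-\delta}\mu(P)\one_P\le3^\delta2^{k+1}\one_{3R}M_\alpha(\sigma\one_{3R})$. Together with \eqref{lin}, this is the first assertion.

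\emph{Step 2) The coefficients.} We have $0<\sigma(E_i)<\infty$, because $E_i$ is bounded and has positive content. Put $h_i:=f(E_i)/\sigma(E_i)$. By \eqref{holder} and Proposition \ref{p-lin}(i),
\begin{equation}\label{hsum}
\sum_ih_i^{p-1}f(E_i)\le2^p\sum_i\int_{E_i}f^pv\,d\ch\le2^p\Lambda\|f\|_{L^p_v}^p.
\end{equation}
Let $R\in\crr_k$. Proposition \ref{p-lin}(i), with $g=\sigma\one_R$, gives $\sum_{E_i\subset R}\sigma(E_i)\le\Lambda\sigma(R)$. So the indices with $2\Lambda h_i\le2^k$ contribute at most $2^{k-1}\sigma(R)$ to $\mu(R)$. Since $\mu(R)>2^k\sigma(3R)$ and the cubes of $\crr_k$ are disjoint,
\[
2^{k-1}\sum_{R\in\crr_k}\sigma(3R)\le\sum_{i:\,2\Lambda h_i>2^k}f(E_i).
\]
Summing in $k$ and using \eqref{hsum}, we obtain
\[
\sum_k2^{kp}\sum_{R\in\crr_k}\sigma(3R)
\le2\sum_if(E_i)\sum_{k:\,2^k<2\Lambda h_i}2^{k(p-1)}
\le\frac{(4\Lambda)^p}{1-2^{1-p}}\|f\|_{L^p_v}^p.
\]
Finally, $(1-2^{1-p})^{-1}\le1+[(p-1)\ln2]^{-1}\le2p'$. The second assertion follows, with $K=16\cdot3^\delta\Gamma\Lambda$.
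\end{proof}

\subsection{A Reverse Weak-Type Inequality}

Part (i) below is the analogue of an inequality of Stein \cite{Ste}.

\begin{lem}\label{l-rev}
Let $w$ be a weight, $Q$ a cube and $t\ge\av wQ$. Put $G:=M(w\one_Q)$ and $\Omega:=\{x\in Q:\ G(x)>t\}$. Then
\begin{enumerate}
\item[{\rm(i)}] $w(\Omega)\le\Gamma t\,\ch(\Omega)$;
\item[{\rm(ii)}] $\int_\Omega G\,d\ch\le2\cdot3^\delta\Gamma[w]_{\ca_{\infty,\delta}}\,t\,\ch(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both assertions are clear if $\Omega=\emptyset$ or $\Omega=Q$. Otherwise, we claim that $\Omega$ is covered by a countable family $\crr$ of cubes, each meeting $Q\setminus\Omega$, with
\begin{equation}\label{whit}
\sum_{R\in\crr}\ch(R)\le\Gamma\,\ch(\Omega).
\end{equation}

By slightly dilating cubes, one sees that $\{G>t\}$ is open. So $d(x):=\operatorname{dist}(x,Q\setminus\Omega)$ lies in $(0,l(Q)]$ for $x\in\Omega$. Let $W_x:=Q(x,d(x))$. Then $3W_x$ meets $Q\setminus\Omega$, while $W_x\cap Q$ is contained in $\Omega$ and contains a cube of side $d(x)/2$. In particular, $\ch(\Omega)>0$. The $5r$-covering lemma provides countably many of these cubes, denoted by $W_j$, such that the $3W_j$ are disjoint and the $15W_j$ cover $\Omega$.

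Cover $\Omega$ also by cubes $P_i$ with $\sum_i\ch(P_i)\le2\ch(\Omega)$. If $W_j$ meets some $P_i$ with $l(P_i)\ge l(W_j)$, then $15W_j\subset17P_i$, and we put $17P_i$ into $\crr$, each such cube only once. If not, we put $15W_j$ into $\crr$. In this second case every $P_i$ meeting $W_j$ lies in $3W_j$, so
\[
\ch(15W_j)\le30^\delta\ch(W_j\cap Q)\le30^\delta\sum_{P_i\subset3W_j}\ch(P_i).
\]
The sum in \eqref{whit} is thus at most $2(17^\delta+30^\delta)\ch(\Omega)$, which proves the claim.

Every $R\in\crr$ contains a point where $G\le t$. Hence $w(R\cap Q)\le t\ch(R)$, and (i) follows from \eqref{whit}.

For (ii), let $P$ be a cube meeting $R\in\crr$. If $l(P)\ge l(R)$, then $R\subset3P$ and so $\av{w\one_Q}P\le3^\delta t$. Otherwise $P\subset3R$. Choose a cube $R'$ with $Q\cap3R\subset R'\subset Q$ and $l(R')\le3l(R)$. Then $G\le\max\{3^\delta t,M(w\one_{R'})\}$ on $R$. Since $R'$ meets $Q\setminus\Omega$, we have $w(R')\le3^\delta t\ch(R)$. By \eqref{sup},
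\[
\int_{R\cap Q}G\,d\ch\le3^\delta t\ch(R)+[w]_{\ca_{\infty,\delta}}w(R')\le2\cdot3^\delta[w]_{\ca_{\infty,\delta}}\,t\,\ch(R).
\]
Summing over $\crr$ gives (ii).
\end{proof}

\subsection{An Example: Power Weights}

As in \cite{Buc}, sharpness will come from power weights. The powers that belong to $\ca_{p,\delta}$ were determined in \cite{HZZ}. Put $\rho(x):=2|x|_\infty$.

\begin{prop}\label{p-ex}
Let $p\in(1,\infty)$, $\varepsilon\in(0,1]$ and $w_\varepsilon:=\rho^{(1-\varepsilon)\delta(p-1)}$. Then
\[
[w_\varepsilon]_{\ca_{p,\delta}}^{\frac1{p-1}}\le\frac{3^{(1-\varepsilon)\delta}}\varepsilon
\qquad\text{and}\qquad
\|M\|_{L^p_{w_\varepsilon}\to L^p_{w_\varepsilon}}\ge\frac{p'}\varepsilon.
\]
\end{prop}

\begin{proof}
The set $\{\rho<s\}$ has content $s^\delta$. Hence, for $a\in(0,1)$ and any cube $Q$ of side $r$,
\begin{equation}\label{power}
\av{\rho^{-a\delta}}Q\le r^{-\delta}\int_0^\infty\min\{r^\delta,t^{-1/a}\}\,dt=\frac{r^{-a\delta}}{1-a},
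\end{equation}
with equality for $Q=Q(0,r)$. Let $m:=\max\{r,\inf_Q\rho\}$. Then $\rho\le3m$ on $Q$. By \eqref{power} or by the pointwise bound, $\av{\rho^{-(1-\varepsilon)\delta}}Q\le\varepsilon^{-1}m^{-(1-\varepsilon)\delta}$. These two facts give the first inequality.

For $0<a<1-\varepsilon/p'$, let $f:=\rho^{-a\delta}\one_{Q(0,1)}$. Then $f^pw_\varepsilon=\rho^{-b\delta}\one_{Q(0,1)}$ with $b=ap-(1-\varepsilon)(p-1)<1$, so $0<\|f\|_{L^p_{w_\varepsilon}}<\infty$. The equality case of \eqref{power} gives $Mf\ge f/(1-a)$ away from the origin. Now let $a\to1-\varepsilon/p'$.
\end{proof}

\section{Proofs of Theorems \ref{t-sharp}, \ref{t-strong} and \ref{t-weak}}\label{s3}

\begin{proof}[Proof of Theorem \ref{t-strong}]
If $p\le q$ and $\mathfrak S$ is given by \eqref{S1}, then, by \eqref{sup}, the $q$th power of the left side of \eqref{S2} is at most
\[
\mathfrak S^q\sum_j\big(c_j^p\sigma(Q_j)\big)^{q/p}\le\mathfrak S^q\Big(\sum_jc_j^p\sigma(Q_j)\Big)^{q/p}.
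\]
So $\mathfrak S$ is the best constant in \eqref{S2} for all $p$ and $q$. The upper bound now follows from Proposition \ref{p-dom} and Remark \ref{r-red}.

For the lower bound, take $f:=\max_jc_j\sigma\one_{Q_j}$. Then $M_\alpha f\ge c_jM_\alpha(\sigma\one_{Q_j})$ for every $j$. Since $\sigma^pv=\sigma$, \eqref{sup} gives $\|f\|_{L^p_v}^p\le\sum_jc_j^p\sigma(Q_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-weak}]
As in the preceding proof, subadditivity shows that $\mathfrak A$ is the best constant in \eqref{A2} also when $p\le q$.

We begin with the lower bound. For a cube $Q$ and $0<s<\kappa(Q)$, there is a function $f\ge0$, vanishing outside $Q$, with
\[
l(Q)^{\alpha-\delta}f(Q)=1\qquad\text{and}\qquad\|f\|_{L^p_v}\le1/s.
\]
If $p=1$, take a multiple of the indicator of $\{x\in Q:\ l(Q)^{\alpha-\delta}>sv(x)\}$, a set of positive content. If $p>1$, take a multiple of $g:=\min\{v^{1-p'},N\}\one_Q$ with $N$ large. This works because $g^pv\le g$, and so
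\[
\frac{l(Q)^{\alpha-\delta}g(Q)}{\|g\|_{L^p_v}}\ge l(Q)^{\alpha-\delta}g(Q)^{1/p'}\longrightarrow\kappa(Q)\qquad(N\to\infty).
\]
Given finitely many cubes $Q_j$ and $0<s_j<\kappa(Q_j)$, let $f$ be the maximum of the corresponding functions. Then $M_\alpha f\ge1$ on $\bigcup_jQ_j$ and $\|f\|_{L^p_v}^p\le\sum_js_j^{-p}$. Letting $s_j\to\kappa(Q_j)$ proves the lower bound.

For the upper bound, let $f$ and $\cq$ be as in Proposition \ref{p-lin}, and let $t>0$. Among the cubes $P\in\cp$ with $\Gamma l(P)^{\alpha-\delta}\mu(P)>t$, choose greedily, by non-increasing side, a disjoint family $\crr$ whose triples cover them all. By \eqref{lin},
\[
\{M_{\alpha,\cq}f>t\}\subset\bigcup_{R\in\crr}3R.
\]
Put $b_R:=\sum_{E_i\subset R}\int_{E_i}f^pv\,d\ch$. By \eqref{holder}, H\"older's inequality for sums and, when $p>1$, Proposition \ref{p-lin}(i) with $g=v^{1-p'}\one_R$, we have
\[
\mu(R)\le2\Lambda^{1/p'}\|v^{-1/p}\one_R\|_{L^{p'}}\,b_R^{1/p}.
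\]
Hence $t\,\kappa(3R)^{-1}\le2\cdot3^\delta\Gamma\Lambda^{1/p'}b_R^{1/p}$. Proposition \ref{p-lin}(i) also gives $\sum_{R\in\crr}b_R\le\Lambda\|f\|_{L^p_v}^p$. By \eqref{A2},
\[
t\,u(\{M_{\alpha,\cq}f>t\})^{1/q}\le\mathfrak A\,t\Big(\sum_{R\in\crr}\kappa(3R)^{-p}\Big)^{1/p}\le2\cdot3^\delta\Gamma\Lambda\,\mathfrak A\,\|f\|_{L^p_v}.
\]
Remark \ref{r-red} completes the proof.
\end{proof}

When $\alpha=0$ and $p=q$, we have $\mathfrak A^p=[u,v]_{\ca_{p,\delta}}$. For $p=1$, this uses the fact that countably many cubes suffice to compute $Mu$. Thus
\begin{equation}\label{weakpp}
[u,v]_{\ca_{p,\delta}}^{1/p}\le\|M\|_{L^p_v\to L^{p,\infty}_u}\le K[u,v]_{\ca_{p,\delta}}^{1/p},\qquad p\in[1,\infty).
\end{equation}

To prove Theorem \ref{t-sharp}(i), we estimate the testing constant, as Moen \cite{Moen} did for Lebesgue measure. This takes two lemmas.

\begin{lem}\label{l-mixed}
If $p\in(1,\infty)$ and $\sigma=v^{1-p'}$ is a weight, then
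\[
\|M\|_{L^p_v\to L^p_u}\le Kp'\big([u,v]_{\ca_{p,\delta}}[\sigma]_{\ca_{\infty,\delta}}\big)^{1/p}.
\]
\end{lem}

\begin{proof}
Fix a cube $Q$. Put $G:=M(\sigma\one_Q)$, $t_k:=2^k\av\sigma Q$ and $\Omega_k:=\{x\in Q:\ G(x)>t_k\}$ for $k\ge0$. By \eqref{local}, each $x\in\Omega_k$ lies in a cube $P\subset Q$ with $\av\sigma P>t_k$, and this cube is contained in $\Omega_k$. Hence $M(\sigma\one_{\Omega_k})>t_k$ on $\Omega_k$. By \eqref{weakpp} and Lemma \ref{l-rev}(i),
\[
t_k^pu(\Omega_k)\le K^p[u,v]_{\ca_{p,\delta}}\sigma(\Omega_k)\le K^p\Gamma[u,v]_{\ca_{p,\delta}}\,t_k\ch(\Omega_k).
\]
Also $t_0^pu(Q)\le[u,v]_{\ca_{p,\delta}}\sigma(Q)$. Using \eqref{sup} and then \eqref{levels}, we obtain
\begin{align*}
\int_QG^pu\,d\ch&\le t_0^pu(Q)+\sum_{k\ge0}t_{k+1}^pu(\Omega_k)\\
&\le[u,v]_{\ca_{p,\delta}}\Big(\sigma(Q)+2\Gamma(2K)^p\int_QG\,d\ch\Big).
\end{align*}
Since $\int_QG\,d\ch\le[\sigma]_{\ca_{\infty,\delta}}\sigma(Q)$, this gives $\mathfrak S\le K([u,v]_{\ca_{p,\delta}}[\sigma]_{\ca_{\infty,\delta}})^{1/p}$. Now apply Theorem \ref{t-strong}.
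\end{proof}

\begin{lem}\label{l-ainf}
If $r\in[1,\infty)$ and $w\in\ca_{r,\delta}$, then $[w]_{\ca_{\infty,\delta}}\le K[w]_{\ca_{r,\delta}}$.
\end{lem}

\begin{proof}
The case $r=1$ is immediate. Let $r>1$, put $s:=1/(r-1)$, and fix a cube $P$. The function $t\mapsto\ch(P\cap\{w>t\})/\ch(P)$ decreases from $1$ to $0$ on $[0,\infty)$ and is right-continuous by Lemma \ref{l-inc}. So it equals $\nu((t,\infty))$ for a probability measure $\nu$ on $(0,\infty)$. By subadditivity, $\nu((0,t])\le\ch(P\cap\{w\le t\})/\ch(P)$. Consequently,
\[
\int t^{1/2}\,d\nu=\av{w^{1/2}}P\qquad\text{and}\qquad\int t^{-s}\,d\nu\le\av{w^{-s}}P.
\]
Jensen's inequality for $\nu$ now gives
\[
\av wP\le[w]_{\ca_{r,\delta}}\av{w^{-s}}P^{-1/s}\le[w]_{\ca_{r,\delta}}\av{w^{1/2}}P^2.
\]
By \eqref{local}, $M(w\one_Q)\le[w]_{\ca_{r,\delta}}[M(w^{1/2}\one_Q)]^2$ on any cube $Q$. Integrate over $Q$ and apply Theorem \ref{t-strong} with $\alpha=0$, $p=q=2$ and $u=v=1$, for which $\mathfrak S=1$.
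\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
(i) The function $\sigma:=w^{1-p'}$ is a weight with $[\sigma]_{\ca_{p',\delta}}=[w]_{\ca_{p,\delta}}^{1/(p-1)}$. The first bound is Lemma \ref{l-mixed} with $u=v=w$. The second follows from it, because Lemma \ref{l-ainf} gives
\begin{equation}\label{sig}
[\sigma]_{\ca_{\infty,\delta}}\le K[w]_{\ca_{p,\delta}}^{1/(p-1)}.
\end{equation}

(ii) Choose $\varepsilon\in(0,1]$ with $3^{(1-\varepsilon)\delta}/\varepsilon=A^{1/(p-1)}$ and apply Proposition \ref{p-ex}.

(iii) This is \eqref{weakpp} with $u=v=w$.
\end{proof}

\section{Proofs of Theorem \ref{t-rh} and Corollary \ref{c-open}}\label{s4}

We follow the plan of \cite{HPR}, which first proves higher integrability for the local maximal function. Lemma \ref{l-rev} takes the place of the Calder\'on--Zygmund decomposition.

\begin{proof}[Proof of Theorem \ref{t-rh}]
Fix $Q$. Put $G:=M(w\one_Q)$, $t_0:=\av wQ$, $\Omega_t:=\{x\in Q:\ G(x)>t\}$ and $B:=2\cdot3^\delta\Gamma[w]_{\ca_{\infty,\delta}}$. The hypothesis on $\gamma$ reads $\gamma\le1/(2B)$.

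Let $\Psi(t):=\int_t^\infty\ch(\Omega_s)\,ds$, so that $\Psi(t_0)\le[w]_{\ca_{\infty,\delta}}w(Q)$. By Lemma \ref{l-rev}(ii),
\[
\Psi(t)\le\int_{\Omega_t}G\,d\ch\le Bt\,\ch(\Omega_t)=-Bt\,\Psi'(t)
\]
for Lebesgue almost every $t\ge t_0$. Hence $\Psi(t)\le\Psi(t_0)(t/t_0)^{-1/B}$ for $t\ge t_0$, and
\begin{equation}\label{Gint}
\int_{t_0}^\infty t^\gamma\ch(\Omega_t)\,dt=t_0^\gamma\Psi(t_0)+\gamma\int_{t_0}^\infty t^{\gamma-1}\Psi(t)\,dt\le2t_0^\gamma[w]_{\ca_{\infty,\delta}}w(Q).
\end{equation}

Next, $w\le G$ almost everywhere on $Q$. To see this, let $0<s<t$ be rational and $F:=\{x\in Q:\ G(x)\le s,\ w(x)>t\}$. Every cube $P$ meeting $F$ satisfies $t\ch(P\cap F)\le w(P\cap Q)\le s\ch(P)$. Summing over coverings of $F$ gives $\ch(F)\le(s/t)\ch(F)$, so $\ch(F)=0$.

Now let $V(t):=\int_t^\infty\ch(Q\cap\{w>s\})\,ds$. Then $V(t)\le w(Q)$ for all $t$. For $t\ge t_0$, the preceding paragraph and Lemma \ref{l-rev}(i) give $V(t)\le w(\Omega_t)\le\Gamma t\ch(\Omega_t)$. By Tonelli's theorem on $(0,\infty)^2$ and \eqref{Gint},
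\[
\int_Qw^{1+\gamma}\,d\ch=(1+\gamma)\gamma\int_0^\infty t^{\gamma-1}V(t)\,dt
\le(1+\gamma)\big(1+2\gamma\Gamma[w]_{\ca_{\infty,\delta}}\big)t_0^\gamma w(Q).
\]
The product of the two factors in parentheses is at most $\frac{17}{16}\cdot\frac32<2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-open}]
Let $\sigma:=w^{1-p'}$ and $\eta:=(p-q)/(p-1)$. By \eqref{sig}, a large enough $K$ ensures that $\eta\le(32\cdot90^\delta[\sigma]_{\ca_{\infty,\delta}})^{-1}$. Then $\gamma:=\eta/(1-\eta)\le2\eta$ is admissible for $\sigma$ in Theorem \ref{t-rh}. Since $w^{1-q'}=\sigma^{1+\gamma}$ and $(1+\gamma)(q-1)=p-1$, we get $\av{w^{1-q'}}Q^{q-1}\le2^{q-1}\av\sigma Q^{p-1}$ for every cube $Q$.
\end{proof}

\begin{rem}
Both results are sharp up to factors depending on $\delta$. Let $\varepsilon\in(0,1/2]$ and $\sigma_\varepsilon:=w_\varepsilon^{1-p'}$. By Proposition \ref{p-ex} and \eqref{sig}, both $[w_\varepsilon]_{\ca_{p,\delta}}^{1/(p-1)}$ and $[\sigma_\varepsilon]_{\ca_{\infty,\delta}}$ are at most $K/\varepsilon$. On the other hand, $\sigma_\varepsilon^{1/(1-\varepsilon)}=\rho^{-\delta}$ has infinite integral over $Q(0,1)$. So the reverse H\"older inequality for $\sigma_\varepsilon$ fails at $\gamma=2\varepsilon$, and $w_\varepsilon\notin\ca_{q,\delta}$ for $q=p-\varepsilon(p-1)$.
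\end{rem}

\section{Applications}\label{s5}

\subsection{The Fefferman--Stein Inequality}

For Lebesgue measure, part (ii) below is due to Fefferman and Stein \cite{FS}, and part (i) follows by interpolation. Here the $L^p_u$ norm is not determined by the numbers $u(\{|f|>t\})$, so we use the testing condition instead.

\begin{thm}\label{t-fs}
Let $\delta\in(0,n]$, $p\in(1,\infty)$, $u:\rn\to[0,\infty]$ and $v:\rn\to(0,\infty)$.
\begin{enumerate}
\item[{\rm(i)}] If $r\in[1,p)$, then $\|M\|_{L^p_v\to L^p_u}^p\le C(\delta,p,r)[u,v]_{\ca_{r,\delta}}$.
\item[{\rm(ii)}] For every $f$ and every $t>0$,
\begin{align*}
u(\{Mf>t\})&\le\frac Kt\int_\rn|f|\,Mu\,d\ch,\\
\int_\rn(Mf)^pu\,d\ch&\le C(\delta,p)\int_\rn|f|^p\,Mu\,d\ch.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $u$ is not zero almost everywhere.

(i) Suppose that $A:=[u,v]_{\ca_{r,\delta}}<\infty$. Then $\|v^{-1/r}\one_Q\|_{L^{r'}}<\infty$ for every cube $Q$. Since $p>r$, it follows that $\sigma:=v^{1-p'}$ is a weight. Fix $Q$ and put $F_k:=Q\cap\{\sigma>2^k\}$ for $k\in\zz$. By \eqref{sup}, $M(\sigma\one_Q)\le M(\sigma\one_{F_k})+2^k$. On $F_i\setminus F_{i+1}$ we have $\sigma^rv=\sigma^{1+r-p}\le2^{i+1}2^{i(r-p)}$. So \eqref{weakpp}, with exponent $r$, gives
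\[
u(\{M(\sigma\one_Q)>2^{k+1}\})\le K^rA\,2^{-kr}\sum_{i\ge k}2^{i+1}2^{i(r-p)}\ch(F_i).
\]
By \eqref{sup} and \eqref{levels},
\begin{align*}
\int_Q[M(\sigma\one_Q)]^pu\,d\ch
&\le\sum_k2^{(k+2)p}u(\{M(\sigma\one_Q)>2^{k+1}\})\\
&\le2^{2p+1}K^rA\sum_i2^i\ch(F_i)\sum_{k\le i}2^{(k-i)(p-r)}\le C(\delta,p,r)A\,\sigma(Q).
\end{align*}
Theorem \ref{t-strong} now gives (i).

(ii) By Lemma \ref{l-inc}, we may assume that $u$ is bounded. Then $v:=Mu$ takes values in $(0,\infty)$ and $[u,v]_{\ca_{1,\delta}}=1$. Apply \eqref{weakpp} and (i) with $r=1$.
\end{proof}

\subsection{The Classical Hardy--Littlewood Maximal Operator}

Let $\mathcal M$ be the maximal operator formed with Lebesgue averages over cubes. The next result replaces the exponents $4p'+2/p$, $3+2/p$ and $5$ of \cite[Corollary 1.8]{HZZ} by $p'$, $1$ and $1$.

\begin{cor}
Let $\delta\in(0,n]$, $p\in[1,\infty)$, $w\in\ca_{p,\delta}$, and let $f$ be locally Lebesgue integrable. With $C=C(n,\delta,p,q)$:
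\begin{enumerate}
\item[{\rm(i)}] if $p>1$ and $q=p\delta/n$, then $\|\mathcal Mf\|_{L^q_w}^q\le C[w]_{\ca_{p,\delta}}^{p'}\|f\|_{L^q_w}^q$;
\item[{\rm(ii)}] if $p\delta/n<q<\infty$, then $\|\mathcal Mf\|_{L^q_w}^q\le C[w]_{\ca_{p,\delta}}\|f\|_{L^q_w}^q$;
\item[{\rm(iii)}] if $q=p\delta/n$, then $\|\mathcal Mf\|_{L^{q,\infty}_w}^q\le C[w]_{\ca_{p,\delta}}\|f\|_{L^q_w}^q$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Lemma 3]{OV}, $\int_\rn|g|\,dx\le\frac n\delta(\int_\rn|g|^{\delta/n}\,d\ch)^{n/\delta}$ for measurable $g$. Taking $g=f\one_Q$ gives $(\mathcal Mf)^{\delta/n}\le(n/\delta)^{\delta/n}M(|f|^{\delta/n})$. It remains to apply Theorem \ref{t-sharp}(i), Theorem \ref{t-fs}(i) and Theorem \ref{t-sharp}(iii), respectively, to $|f|^{\delta/n}$ with the exponent $qn/\delta$.
\end{proof}

\end{document}
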